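\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large Short proofs for monochromatic Hamiltonian Berge-cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maherani and Omidi proved that if $r>t\geq 2$, $c=\lfloor\frac{r-2}{t-1}\rfloor$ and $n\geq (r-1)c+2$, then any $c$-coloring of the complete $r$-uniform hypergraph $K_n^r$ has a monochromatic Hamiltonian $t$-tight Berge-cycle. We prove this theorem, with the same bound, by averaging over the edges of a single cycle. We also give a short proof that $(r-1)$-colorings of $K_n^r$ have monochromatic Hamiltonian Berge-cycles whenever $r\geq4$ and $n\geq 2r^2(r-2)(r-3)+2r+2$. This contains the second result of Maherani and Omidi, the case $r=4$, and it replaces the exponential bound in Omidi's theorem for general $r$ by a polynomial one.
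\end{abstract}

\section{\normalsize Introduction}

Let $n>r\geq t\geq 2$, and let $H$ be an $r$-uniform hypergraph on $n$ vertices. A {\it Hamiltonian $t$-tight Berge-cycle} of $H$ consists of a cyclic order $v_1,\ldots,v_n$ of its vertices and $n$ distinct edges $e_1,\ldots,e_n$ with $\{v_j,\ldots,v_{j+t-1}\}\subseteq e_j$ for all $j$ (indices modulo $n$). When $t=2$ it is called a {\it Hamiltonian Berge-cycle}. We write $K_n^r$ for the complete $r$-uniform hypergraph on $n$ vertices, and all colorings are colorings of edges.

Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp asked how many colors can be allowed if such a cycle is to be found in one color, and they predicted the following answer.

\begin{conjecture}[\cite{GLSS}]\label{c1}
For each $r\geq2$ and all large $n$, any coloring of $K_n^r$ with $r-1$ colors has a monochromatic Hamiltonian Berge-cycle.
\end{conjecture}

Dorbec, Gravier and S\'ark\"ozy introduced $t$-tight Berge-cycles and extended the prediction to them.

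\begin{conjecture}[\cite{DGS}]\label{c2}
If $c,t\geq2$, $c+t\leq r+1$ and $n$ is large, then any coloring of $K_n^r$ with $c$ colors has a monochromatic Hamiltonian $t$-tight Berge-cycle.
\end{conjecture}

For general $r$, the first results needed fewer colors: $\lfloor\frac{r-1}{2}\rfloor$ in Conjecture \ref{c1} \cite{GLSS}, and $ct+1\leq r$ in Conjecture \ref{c2} \cite{DGS}. Maherani and Omidi \cite{MO} improved both to $\lfloor\frac{r-2}{t-1}\rfloor$ colors. Their proof finds a small vertex set that lies in few edges of every color. It does so by an induction on sets of colors, a bound on the chromatic numbers of auxiliary hypergraphs, and a count of pairs between color classes. In Section 2 we keep their first and last steps and replace the whole of this middle part by one averaging argument (Lemma \ref{span}). The only outside result used there is Hall's theorem.

Among small cases, Conjecture \ref{c1} was settled for $r=3$ in \cite{GLSS}. For $r=4$, Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} found a monochromatic Berge-cycle on all but ten vertices. Building on this, Maherani and Omidi \cite{MO} settled the case $r=4$ for $n\geq85$ by a long case analysis (the journal version is quoted in \cite{MS} with $n\geq75$). Omidi \cite{O} then proved Conjecture \ref{c1} for all $r\geq4$ and $n>6r\binom{4r}{r-1}$. In Section 3 we prove it for all $r\geq4$ and $n\geq 2r^2(r-2)(r-3)+2r+2$, which for $r=4$ reads $n\geq74$. That section uses only Lemma \ref{hall} and Chv\'atal's degree condition. Its debts to \cite{O} are listed at its beginning.

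\section{\normalsize Hamiltonian $t$-tight Berge-cycles with $\lfloor\frac{r-2}{t-1}\rfloor$ colors}

Fix $n>r>t\geq2$ and a coloring of $K_n^r$ with vertex set $V$. A $t$-subset of $V$ is {\it $i$-bad} if at most $r-t$ edges of color $i$ contain it. Let $G_i$ be the graph on $V$ whose edges are the pairs that lie in some $i$-bad $t$-set. We call a graph on $V$ {\it blocking} if it shares an edge with every Hamiltonian cycle of the complete graph on $V$.

The first lemma is the usual application of Hall's theorem; see \cite[Lemma 1]{GSS} and \cite[Lemma 2.1]{MO}.

\begin{lemma}\label{hall}
If there is no Hamiltonian $t$-tight Berge-cycle of color $i$, then $G_i$ is blocking.
\end{lemma}

\begin{proof}
Suppose that in some cyclic order of $V$ no two consecutive vertices are adjacent in $G_i$. Then each of the $n$ intervals of $t$ consecutive vertices lies in at least $r-t+1$ edges of color $i$. Since $r<n$, an edge of $K_n^r$ splits into maximal arcs of the cyclic order. An arc with $\ell$ vertices contains $\max\{0,\ell-t+1\}$ of the intervals, so an edge contains at most $r-t+1$ of them. By Hall's theorem the intervals extend to distinct edges of color $i$, a contradiction.
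\end{proof}

The next lemma takes the place of \cite[Claim 2.3]{MO}. As in that claim, we compare the edges of $G_i$ with the pairs of its isolated vertices. The new observation is that the comparison holds on every single Hamiltonian cycle.

\begin{lemma}\label{span}
Let $G_1,\ldots,G_c$ be blocking graphs on a set $V$ of at least three vertices. Then some set of at most $c+1$ vertices contains an edge of each $G_i$.
\end{lemma}

\begin{proof}
Let $T_i$ be the set of isolated vertices of $G_i$. For a Hamiltonian cycle $C$ of the complete graph on $V$, let $\alpha_i(C)$ count the edges of $C$ with both ends in $T_i$, and let $\beta_i(C)$ count the edges of $C$ in $G_i$. Then
\begin{equation}\label{key}
\beta_i(C)>\alpha_i(C).
\end{equation}
Indeed, $\beta_i(C)\geq1$ because $G_i$ is blocking. If $\alpha_i(C)\geq1$, orient $C$ and take directed edges $uv$ and $xy$ of $C$ with $u,v\in T_i$ and $xy\in G_i$. Replacing them by $ux$ and $vy$ gives another Hamiltonian cycle. Each new edge has exactly one end in $T_i$, so $\alpha_i$ and $\beta_i$ both drop by one. Thus (\ref{key}) follows by induction on $\alpha_i(C)$.

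Now fix $C$ and sum (\ref{key}) over $i$. We find an edge $uv$ of $C$ that belongs to $\beta$ of the graphs $G_i$ and is contained in $\alpha$ of the sets $T_i$, where $\beta>\alpha$. Start with $\{u,v\}$ and add an edge of each $G_i$. This needs no new vertex if $uv\in G_i$, and at most two if $\{u,v\}\subseteq T_i$. For every other $i$ it needs at most one, since $G_i$ has an edge at $u$ or at $v$. In all we use at most $2+c-\beta+\alpha\leq c+1$ vertices.
\end{proof}

\begin{theorem}[Maherani and Omidi \cite{MO}]\label{main}
Let $r>t\geq2$, $c=\lfloor\frac{r-2}{t-1}\rfloor$ and $n\geq(r-1)c+2$. Then any coloring of $K_n^r$ with $c$ colors has a monochromatic Hamiltonian $t$-tight Berge-cycle.
\end{theorem}

\begin{proof}
Note that $c\geq1$ and $n>r$. If there is no such cycle, then by Lemmas \ref{hall} and \ref{span} some set of at most $c+1$ vertices contains an edge of each $G_i$. Extending these edges to bad $t$-sets, we obtain a set $S$ that contains an $i$-bad $t$-set for every color $i$, with
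\[
|S|\leq c+1+(t-2)c=(t-1)c+1\leq r-1.
\]
At most $r-t$ edges of each color contain $S$. As $1\leq r-|S|<n-|S|$, we get
\[
(r-t)c\geq\binom{n-|S|}{r-|S|}\geq n-|S|\geq n-(t-1)c-1.
\]
Hence $n\leq(r-1)c+1$, a contradiction.
\end{proof}

Taking $t=2$ gives Conjecture \ref{c1} with one color fewer.

\begin{corollary}[\cite{MO}]
If $r\geq3$ and $n\geq r^2-3r+4$, then any coloring of $K_n^r$ with $r-2$ colors has a monochromatic Hamiltonian Berge-cycle.
\end{corollary}

\section{\normalsize Hamiltonian Berge-cycles with $r-1$ colors}

From now on $t=2$, so $G_i$ consists of the pairs that lie in at most $r-2$ edges of color $i$. Three ideas in this section come from Omidi \cite{O}, the last of them also from \cite{MO}: choosing a largest set of colors that can be avoided with one vertex per color, comparing vertices of large degree with isolated vertices, and raising a few small degrees with reserved edges before applying Chv\'atal's theorem.

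Two changes remove most of the case analysis. We allow the distinguished vertex to be isolated in one of the graphs $G_i$ and build the cycle in that color. We also build it in the link of a single $(r-2)$-set, whose vertices are inserted only at the end. The polynomial bound comes from measuring avoidance on $(r-1)$-sets instead of by vertex degrees.

For a graph with degrees $d_1\leq\cdots\leq d_m$, let $(C_k)$ denote the condition
\[
d_k>k\quad\mbox{or}\quad d_{m-k}\geq m-k.
\]
Chv\'atal's theorem \cite{Ch} says that a graph on $m\geq3$ vertices is Hamiltonian if $(C_k)$ holds for all integers $k$ with $1\leq k<m/2$. Adding edges preserves $(C_k)$.

\begin{lemma}\label{vertex}
Let $(G_i)_{i\in Q}$ be a nonempty family of pairwise edge-disjoint blocking graphs on the same $n\geq3$ vertices. Then some vertex has degree at least $(n-1)/2$ in one of these graphs and is isolated in at most one of them.
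\end{lemma}

\begin{proof}
Let $T_i$ be the set of isolated vertices of $G_i$, and let $R_i$ be the set of its vertices of degree at least $(n-1)/2$. The complement of $G_i$ fails $(C_k)$ for some $1\leq k\leq(n-1)/2$. So $G_i$ has $k$ vertices of degree at least $n-1-k$, and it has $n-k$ vertices of degree at least $k$. The second fact gives $|T_i|\leq k$. Using the first fact if $k<(n-1)/2$ and the second if $k=(n-1)/2$, we obtain
\[
\sum_{x\in R_i}\deg_{G_i}(x)>\frac{n-1}{2}\,k\geq\frac{n-1}{2}\,|T_i|.
\]
Put $R=\bigcup_i R_i$. By edge-disjointness, the left sides add up to at most $(n-1)|R|$. Hence $\sum_i|T_i|<2|R|$, and some vertex of $R$ lies in at most one $T_i$.
\end{proof}

Let $W$ be a set of $r-2$ vertices of an $r$-uniform hypergraph $H$. The {\it link} of $W$ is the graph on $V(H)\setminus W$ in which $uv$ is an edge when $W\cup\{u,v\}\in E(H)$.

\begin{lemma}\label{link}
Let $r\geq4$, and let $H$ be an $r$-uniform hypergraph in which each vertex belongs to an $(r-1)$-set that lies in at least $r(r-2)$ edges. Let $L$ be the link of an $(r-2)$-set $W$, with degrees $d_1\leq\cdots\leq d_m$, where $m\geq2r$. Suppose that $d_{r-1}\geq r$ and that $L$ satisfies $(C_k)$ for $r-1\leq k<m/2$. Then $H$ has a Hamiltonian Berge-cycle.
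\end{lemma}

\begin{proof}
Represent each edge $uv$ of $L$ by $W\cup\{u,v\}$. Call a vertex of $L$ {\it low} if its degree is less than $r$. There are at most $r-2$ low vertices.

For each low vertex $v$, fix an $(r-1)$-set $X_v\ni v$ that lies in at least $r(r-2)$ edges. Then $W\not\subseteq X_v$, for otherwise $X_v=W\cup\{v\}$ and $\deg_L(v)\geq r(r-2)\geq r$. At least $(r-1)(r-2)$ of the edges $X_v\cup\{p\}$ have $p\notin W$, and none of these contains $W$. So we can greedily give each low vertex $v$ a set of $r-1$ such edges, with no edge given twice. For each edge $X_v\cup\{p\}$ given to $v$, add the pair $vp$ to the graph if it is not yet present, and represent it by that edge.

The resulting graph has minimum degree at least $r-1$, so it satisfies $(C_k)$ for $k\leq r-2$ as well. It therefore has a Hamiltonian cycle $C$, and the edges of $C$ are represented by distinct edges of $H$.

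It remains to insert $W=\{w_1,\ldots,w_{r-2}\}$. As $m>2(r-2)$, some edge $uv$ of $C$ has no low end. Thus $uv\in L$, and $u$ has $r-2$ neighbors $z$ in $L$ with $uz\notin C$. The corresponding edges $W\cup\{u,z\}$ do not represent edges of $C$. Replace $uv$ by the path $uw_1\cdots w_{r-2}v$. Represent its first $r-2$ pairs by these unused edges and its last pair by $W\cup\{u,v\}$.
\end{proof}

\begin{theorem}\label{full}
Let $r\geq4$ and $n\geq2r^2(r-2)(r-3)+2r+2$. Then any coloring of $K_n^r$ with $r-1$ colors has a monochromatic Hamiltonian Berge-cycle.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{hall}, every $G_i$ is blocking. Put
\[
K=r(r-2)-1,\qquad M=(r-3)K+r-2,\qquad m=n-r+2.
\]
The hypothesis says that $n\geq2rM+2$. Since $M>K>r$, it follows that $m>(2r-1)M$.

A set of at most $r-1$ vertices {\it avoids} color $i$ if each $(r-1)$-set containing it lies in at most $K$ edges of color $i$. This property passes to supersets of size at most $r-1$, and every edge of $G_i$ has it. Let $P$ be a largest set of colors that are all avoided by one set $Z$ with $|Z|\leq|P|$ (both sets may be empty). Let $Q$ be the set of the remaining colors. Each $(r-1)$-set lies in $m-1>(r-1)K$ edges, so $Q\neq\emptyset$. By the maximality of $P$:
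\begin{itemize}
\item[(i)] no single vertex avoids a color of $Q$;
\item[(ii)] the graphs $G_i$, $i\in Q$, are pairwise edge-disjoint.
\end{itemize}
Indeed, otherwise we could add a vertex to $Z$ and a color to $P$, or a pair to $Z$ and two colors to $P$.

By (i), for each $a\in Q$ the hypergraph $H_a$ formed by the edges of color $a$ satisfies the first hypothesis of Lemma \ref{link}. So we reach a contradiction once we find $a\in Q$ and an $(r-2)$-set $W$ whose link $L$ in $H_a$ satisfies the degree conditions of that lemma.

\medskip
\noindent{\bf Case 1.} $Q=\{a\}$.

Extend $Z$ to an $(r-2)$-set $W$. It avoids all colors but $a$, so $L$ has minimum degree at least $m-1-(r-2)K\geq m/2\geq r$. The conditions follow.

\medskip
\noindent{\bf Case 2.} $|Q|\geq2$.

By (ii) and Lemma \ref{vertex}, there are a vertex $x$ and distinct colors $a,b\in Q$ such that the neighborhood $N$ of $x$ in $G_b$ has size at least $(n-1)/2$, and $x$ is not isolated in $G_i$ for any $i\in Q\setminus\{a\}$. Take $Z$, the vertex $x$, and one $G_i$-neighbor of $x$ for each $i\in Q\setminus\{a,b\}$. These are at most $|P|+1+(|Q|-2)=r-2$ vertices. Extend them to an $(r-2)$-set $W$, which then avoids all colors other than $a$ and $b$.

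If $W$ met $N$, it would avoid $b$ too, and hence $r-2>|P|$ colors. So $N\subseteq U:=V\setminus W$. Also $|N|>rM$ and $|N|>m/2$.

Give each pair $uv$ in $U$ the color of $W\cup\{u,v\}$, so that $L$ consists of the pairs of color $a$. Every vertex of $U$ is in at most $(r-3)K$ pairs with colors outside $\{a,b\}$. Every $u\in N$ is in at most $r-2$ pairs of color $b$, because $x\in W$ and $xu\in G_b$. Hence the vertices of $N$ have degree at least $m-1-M$ in $L$. For $M<k<m/2$ this gives more than $k$ vertices of degree at least $m-k$, so $(C_k)$ holds. The remaining conditions, including $d_{r-1}\geq r$, follow from the next claim.

\begin{claim}
For $r-1\leq k\leq M$, fewer than $k$ vertices have degree at most $k$ in $L$.
\end{claim}

Suppose that $I$ is a set of $k$ such vertices. It is disjoint from $N$, since $m-1-M>M$. Put $j=k-r+2\geq1$, so that $k\leq(r-1)j$, and count the pairs between $I$ and $N$ whose color is not $b$. Each vertex of $N$ is in at least $j$ of them. Each vertex of $I$ is in at most $k+(r-3)K=j+M$ of them. Therefore
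\[
|N|\,j\leq kj+kM\leq Mj+(r-1)jM=rMj,
\]
contrary to $|N|>rM$. This proves the claim and the theorem.
\end{proof}

The case $r=4$ contains \cite[Theorem 3.2]{MO}.

\begin{corollary}
If $n\geq74$, then any coloring of $K_n^4$ with three colors has a monochromatic Hamiltonian Berge-cycle.
\end{corollary}

\end{document}
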